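\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Necessary and sufficient condition for the adiabatic approximation in exciton-polariton condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the reservoir can be eliminated from the open-dissipative Gross-Pitaevskii model of a nonresonantly pumped exciton-polariton condensate. For a uniform condensate, we prove that the largest relative error in the Bogoliubov fluctuation spectra of the resulting Ginzburg-Landau equation is bounded from above and below in terms of a single dimensionless parameter. Its smallness is necessary and sufficient for adiabaticity. It replaces the three conditions proposed earlier, which turn out to be neither. We also obtain the momentum distribution and density fluctuations for any reservoir relaxation time. We then drop the assumption of small fluctuations. For the nonlinear stochastic equations on a lattice, we show that the error of averaged observables is of first order in the relaxation time, uniformly in time. For noise of constant strength, we bound the relative entropy per site between the two models independently of the system size and the polariton-polariton interaction, and find its exact leading term.
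\end{abstract}

\maketitle

\section{Introduction}

Exciton-polaritons are bosonic quasiparticles that arise when quantum well excitons couple strongly to the light in a microcavity. Under nonresonant pumping they form a condensate, which continuously loses particles through the mirrors and is refilled from a reservoir of incoherent excitations~\cite{Kasprzak,RMP}.

Two descriptions of this state are in common use. The open-dissipative Gross-Pitaevskii equation (ODGPE) treats the reservoir as a dynamical field~\cite{WC,WS,Fontaine}. The complex Ginzburg-Landau equation (CGLE) and its saturable variants keep only the condensate~\cite{KB,CC}. The second description follows from the first if the reservoir responds instantaneously. Bobrovska and Matuszewski~\cite{BM} examined this adiabatic approximation by comparing timescales. They proposed three conditions for its validity close to the steady state, and found numerically that the models can disagree when fluctuations are large. Later work gave a self-consistency test~\cite{Khan} and described effects of a slow reservoir, such as relaxation oscillations~\cite{Opala} and instabilities of laser arrays~\cite{Longhi,Loirette}. Antonelli {\it et al.}~\cite{Antonelli} proved convergence to the adiabatic limit for the noise-free equations on a ring, on finite time intervals and without a rate. A recent review still states the requirement as a separation of timescales~\cite{Review}. To our knowledge, no necessary and sufficient condition has been given.

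In this paper, we derive such a condition for the fluctuations of a uniform condensate. In the standard model, the mode with momentum $k$ is described correctly if and only if
\begin{equation}\label{main}
\tau\sqrt{(1+\alpha^2)(\Gamma^2+E_k^2)}\ll1 .
\end{equation}
Here $\tau$ is the reservoir relaxation time, $\Gamma$ the damping rate of the CGLE, $E_k$ the Bogoliubov frequency, and $\alpha$ the ratio of the blueshift to the amplitude gain produced by the reservoir. We prove two-sided error bounds with universal constants, in any dimension, for either sign of the mass and with momentum-dependent losses.

In the second part of the paper, we treat the nonlinear stochastic equations without any expansion around a steady state. We show that large fluctuations do not obstruct the elimination of the reservoir, provided that the saturable nonlinearity is kept in full. The error bounds hold near threshold, in modulationally unstable regimes, and for arbitrary pump profiles.

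Section~\ref{sec:models} defines the models. In Sec.~\ref{sec:adiabatic} we prove the criterion and compare it with the earlier conditions. In Sec.~\ref{sec:fluct} we calculate the steady-state correlations outside the adiabatic regime. Section~\ref{sec:large} deals with large fluctuations, and Sec.~\ref{sec:concl} contains the conclusions.

\section{Models}\label{sec:models}

\subsection{Open-dissipative Gross-Pitaevskii equation}

The condensate wave function $\psi$ and the reservoir density $n_R$ obey~\cite{WC,WS}
\begin{align}
i\,d\psi={}&\Big[H+g_C|\psi|^2+g_Rn_R\nonumber\\
&+\frac i2(Rn_R-\gamma_C)\Big]\psi\,dt+dW,\label{psi}\\
\partial_tn_R={}&P-(\gamma_R+R|\psi|^2)n_R .\label{res}
\end{align}
The pumping rate is $P\ge0$. The positive constants $R$, $\gamma_C$, $\gamma_R$ are the stimulated scattering and loss rates, and $g_C$, $g_R$ are real interaction constants. The operator $H=\epsilon_{\hat k}-i\kappa_{\hat k}+V$ contains the dispersion $\epsilon_k$, an additional loss $\kappa_k\ge0$, and a real potential $V$. Both $\epsilon_k$ and $\kappa_k$ are even in $k$ and vanish at $k=0$. The model of Ref.~\cite{BM} has $\epsilon_k=\hbar k^2/2m^*$ and $\kappa_k=0$. A loss $\kappa_k\propto k^2$ is included in current descriptions of experiments~\cite{Fontaine}.

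On a mesh with spacing $\Delta x$ in $d$ dimensions, the Gaussian noise has $\langle dW_xdW_{x'}\rangle=0$ and
\begin{equation}
\langle dW_x\,dW^*_{x'}\rangle=2D\,\delta_{xx'}\,dt/(\Delta x)^d .
\end{equation}
The truncated Wigner approximation gives $D=(Rn_R+\gamma_C)/4$~\cite{WS}. A constant $D>0$ is also widely used~\cite{CC}. We allow both choices, except in Sec.~\ref{sec:entropy}.

\subsection{Reduced equation}

The adiabatic approximation replaces $n_R$ in Eq.~(\ref{psi}), including the noise term, by
\begin{equation}\label{nad}
n_R^{\rm ad}=\frac{P}{\gamma_R+R|\psi|^2}.
\end{equation}
We call the result the reduced equation. Expanding it to first order in the density around the steady state gives the CGLE~\cite{BM}, so the two have the same Bogoliubov theory.

For $V=0$ and uniform pumping above $P_{\rm th}=\gamma_C\gamma_R/R$, the noise-free steady state has $n_R=\gamma_C/R$ and $|\psi|^2=\rho_0=(P-P_{\rm th})/\gamma_C$. We define
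\begin{align}
&\tau=\frac1{\gamma_R+R\rho_0},\qquad \Gamma=\frac{\gamma_C}2\Big(1-\frac{P_{\rm th}}P\Big),\nonumber\\
&\alpha=2g_R/R,\qquad \mu=g_C\rho_0-\alpha\Gamma,\label{par}\\
&E_k^2=\epsilon_k(\epsilon_k+2\mu).\nonumber
\end{align}
Note that $2\Gamma=R\gamma_C\rho_0\tau$. The parameter $\alpha$ is the Henry factor of laser physics~\cite{Henry}, and $\mu$ is the interaction energy in the CGLE.

In Secs.~\ref{sec:adiabatic} and~\ref{sec:fluct} we consider this state and assume $\epsilon_k\ne0$ and $\epsilon_k\mu\ge0$. For a parabolic band and $\kappa_k=0$, this is the modulational stability condition of the CGLE~\cite{Smirnov,BM,Baboux}. It implies $E_k^2\ge\epsilon_k^2$.

\section{Adiabatic approximation and its error}\label{sec:adiabatic}

\subsection{Fluctuation spectra}

In the frame rotating with the condensate, we write $\psi=\sqrt{\rho_0}+a+ib$ and $n_R=\gamma_C/R-2\gamma_C\tau\sqrt{\rho_0}\,w$. We expand the real fields $a,b,w$ in cosine and sine modes, and omit the index $k$ where convenient. To linear order,
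\begin{align}
\dot a&=-\kappa a+\epsilon b-2\Gamma w+\xi_1,\nonumber\\
\dot b&=-\kappa b-(\epsilon+2\mu+2\alpha\Gamma)a+2\alpha\Gamma w+\xi_2,\label{lin}\\
\tau\dot w&=a-w,\nonumber
\end{align}
with $\langle\xi_i(t)\xi_j(t')\rangle=D\delta_{ij}\delta(t-t')$ and $D$ taken at the steady state. The CGLE corresponds to $w=a$.

For a time dependence $e^{i\omega t}$ we have $w=(1-f)a$, where $f=i\omega\tau/(1+i\omega\tau)$. The CGLE then reads $M_0(a,b)^T=\xi$, with
\begin{equation}
M_0=\begin{pmatrix}i\omega+\kappa+2\Gamma&-\epsilon\\ \epsilon+2\mu&i\omega+\kappa\end{pmatrix}.
\end{equation}
Its determinant is $d_0=\tilde E^2-\omega^2+2i\tilde\Gamma\omega$, where
\begin{equation}
\tilde\Gamma=\Gamma+\kappa,\qquad \tilde E^2=E^2+\tilde\Gamma^2-\Gamma^2\ge\epsilon^2+\kappa^2 .
\end{equation}
The ODGPE reads $M(a,b)^T=\xi$, with $M=M_0-2\Gamma f\,(1,-\alpha)^T(1,0)$. The first row of $M_0^{-1}$ is $(i\omega+\kappa,\epsilon)/d_0$, and therefore
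\begin{equation}\label{K}
M=(1+K)M_0,\quad K=-\frac{2\Gamma f}{d_0}\begin{pmatrix}1\\-\alpha\end{pmatrix}(i\omega+\kappa,\ \epsilon).
\end{equation}

If the mode is stable, the power spectrum of the combination $v^\dagger(a,b)^T$, with $0\ne v\in\mathbb C^2$, is $S_v=D\|(M^\dagger)^{-1}v\|^2$. The CGLE predicts $S_v^{\rm ad}=D\|(M_0^\dagger)^{-1}v\|^2$. Different choices of $v$ give the spectra of the density, the phase and the emitted light. We measure the error of the approximation by
\begin{equation}\label{e}
e_k=\sup_{\omega,\,v}\Big|\sqrt{S_v^{\rm ad}(\omega)/S_v(\omega)}-1\Big| .
\end{equation}
With $y=(M^\dagger)^{-1}v$, the square root equals $\|(1+K)^\dagger y\|/\|y\|$. Hence
\begin{equation}\label{sigma}
e_k=\sup_\omega\max_{i=1,2}|\sigma_i(\omega)-1|,
\end{equation}
where $\sigma_1\ge\sigma_2$ are the singular values of $1+K$.

\subsection{Criterion of validity}

Let $\beta=\Gamma/\tilde\Gamma$ and $\Omega_k^2=\tilde\Gamma^2+\tilde E^2$, and define
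\begin{equation}\label{zeta}
\zeta_k=\beta\sqrt{1+\alpha^2}\,\min(1,\tau\Omega_k).
\end{equation}
Our main result is the following pair of bounds. {\it If $\zeta_k<1/3$, the mode $k$ is stable in the ODGPE and}
\begin{equation}\label{upper}
e_k\le3\zeta_k .
\end{equation}
{\it Conversely, whenever the mode is stable in the ODGPE,}
\begin{equation}\label{lower}
e_k\ge\min\Big(\frac{\zeta_k}{18},\frac14\Big).
\end{equation}

The CGLE thus reproduces the fluctuations of the mode if and only if $\zeta_k\ll1$, and its error is then of the order of $\zeta_k$. For $\kappa_k=0$ this is condition~(\ref{main}). Integrating over $\omega$, we see that for $\zeta_k<1/3$ every equal-time variance of the mode, including its occupation, is reproduced within a factor between $(1-3\zeta_k)^2$ and $(1+3\zeta_k)^2$.

The factorization~(\ref{K}) and the stability argument below follow the small-gain method of control theory~\cite{ZDG}. The converse uses the particular form of $K$.

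\subsection{Sufficiency}

Since $K$ has rank one,
\begin{equation}\label{normK}
\|K\|^2=\frac{4\Gamma^2|f|^2}{|d_0|^2}(1+\alpha^2)(\omega^2+\kappa^2+\epsilon^2).
\end{equation}
Here $|d_0|^2=(\omega^2-\tilde E^2)^2+4\tilde\Gamma^2\omega^2$, and the last factor is at most $\omega^2+\tilde E^2$.

Suppose first that $\tau\Omega\le1$. From $\omega^2(\omega^2+\tilde E^2)\le(\omega^2-\tilde E^2)^2+3\tilde E^2\omega^2$ we obtain
\begin{equation}
4\tilde\Gamma^2\omega^2(\omega^2+\tilde E^2)\le4\Omega^2|d_0|^2 .
\end{equation}
Together with $|f|\le\tau|\omega|$, this gives $\|K\|\le2\zeta$.

Suppose next that $\tau\Omega>1$. Then $\zeta<1/3$ implies $\beta<1/3$, so that $\tilde E^2\ge8\tilde\Gamma^2/9$. For $\omega^2\ge\tilde E^2/4$ we have $\omega^2+\tilde E^2\le5\omega^2$. For $\omega^2<\tilde E^2/4$ we have $|d_0|^2\ge9\tilde E^4/16\ge\tilde\Gamma^2\tilde E^2/2$. Since also $4\tilde\Gamma^2\omega^2\le|d_0|^2$, in both cases
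\begin{equation}
4\tilde\Gamma^2(\omega^2+\tilde E^2)\le9|d_0|^2 .
\end{equation}
With $|f|\le1$, this gives $\|K\|\le3\zeta$.

It remains to check stability. The characteristic function of Eqs.~(\ref{lin}) is $(1+i\omega\tau)\,d_0\,(1+{\rm tr}K)$. As functions of $\lambda=i\omega$, the first two factors have no zeros in ${\rm Re}\,\lambda\ge0$. In this half-plane ${\rm tr}K$ is analytic and vanishes at infinity, and on the boundary $|{\rm tr}K|\le\|K\|<1$. By the maximum principle the third factor has no zeros either, so the mode is stable. Finally, $|\sigma_i-1|\le\|K\|$, which proves Eq.~(\ref{upper}).

\subsection{Necessity}

We may assume $e\le1/4$. Let $\chi={\rm tr}K$. For a matrix $K$ of rank one,
\begin{equation}
\sigma_1\sigma_2=|1+\chi|,\quad \sigma_1^2+\sigma_2^2=2+2\,{\rm Re}\chi+\|K\|^2 .
\end{equation}
It follows that
\begin{align}
(\sigma_1-\sigma_2)^2&=(1-|1+\chi|)^2+\|K\|^2-|\chi|^2\nonumber\\
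&\ge\frac{4\Gamma^2|f|^2}{|d_0|^2}\big[\alpha^2\omega^2+(\alpha\kappa+\epsilon)^2\big],\label{gap}
\end{align}
where we used Eq.~(\ref{normK}) and $\chi=-2\Gamma f(i\omega+\kappa-\alpha\epsilon)/d_0$.

We test these relations at the single frequency $\omega=\tilde\Gamma+\Omega$. There $d_0=2\tilde\Gamma\omega(i-1)$, and $\omega$ exceeds both $2\tilde\Gamma$ and $|\epsilon|$. Put $z=\omega\tau$. Since $\sigma_1-\sigma_2\le2e$, Eq.~(\ref{gap}) gives $|\alpha|\beta|f|\le2\sqrt2\,e$. With $|f|\ge\min(1,z)/\sqrt2$ we get
\begin{equation}\label{low1}
|\alpha|\,\beta\min(1,z)\le4e .
\end{equation}

To obtain a bound without the factor $\alpha$, we split $\chi=\chi_0+\chi_1$, with $\chi_1=2\Gamma f\alpha\epsilon/d_0$. Then $|\chi_1|\le|\alpha|\beta|f|/\sqrt2\le2e$. Also $|1+\chi|=\sigma_1\sigma_2\ge1-2e$. Hence $|1+\chi_0|\ge1-4e\ge0$, and
\begin{equation}\label{eight}
1-|1+\chi_0|^2\le8e .
\end{equation}
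On the other hand, with $\vartheta=\kappa/\omega$,
\begin{equation}
\chi_0=-\frac\beta2\,\frac{z^2+iz}{1+z^2}\,\big[(1-\vartheta)-i(1+\vartheta)\big],
\end{equation}
so that
\begin{align}
1-|1+\chi_0|^2&=\beta\,\frac{(1+\vartheta)z+cz^2}{1+z^2},\\
c&=1-\vartheta-\tfrac12\beta(1+\vartheta^2).\nonumber
\end{align}
Since $0\le\vartheta\le\kappa/2\tilde\Gamma=(1-\beta)/2$, we have $c\ge1/2-\beta(1-\beta)^2/8\ge15/32$. For $0<c\le1$, the fraction above is at least $c\min(1,z)$. Equation~(\ref{eight}) therefore yields
\begin{equation}\label{low2}
\beta\min(1,z)\le\tfrac{256}{15}\,e .
\end{equation}
Adding the squares of Eqs.~(\ref{low1}) and~(\ref{low2}) and using $z\ge\tau\Omega$, we find $\zeta\le18e$. This proves Eq.~(\ref{lower}).

\subsection{Comparison with the earlier conditions}

Reference~\cite{BM} requires each term of Eq.~(\ref{psi}) to be small compared with $1/\tau$. The gain term vanishes in the steady state, which leaves
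\begin{equation}\label{old}
\epsilon_k\tau\ll1,\qquad g_C\rho_0\tau\ll1,\qquad g_Rn_R\tau=\frac{\alpha\gamma_C\tau}{2}\ll1 .
\end{equation}
For $\alpha$ of order one, these conditions imply Eq.~(\ref{main}), because $\Gamma<\gamma_C/2$ and $E_k\le|\epsilon_k+\mu|$.

In general they are not sufficient, for two reasons. First, the derivative of the gain term does not vanish, and it sets the rate $\Gamma$. As an example, take $P=2P_{\rm th}$, $\gamma_C=8\gamma_R$ and $g_R=g_C/8$, with $0<g_C\ll R$. The condensate is stable, with $\mu=g_C\rho_0/2$. The last two parameters in Eq.~(\ref{old}) both equal $g_C/2R$ and can be arbitrarily small. Nevertheless $\Gamma\tau=1$, so $\zeta_k\ge1$ for all $k$. We show in Sec.~\ref{sec:fluct} that the long-wavelength density variance is then three times the CGLE value. Second, for $\alpha\gg1$ the momentum condition is too weak. Modes with $1/\alpha\ll\epsilon_k\tau\ll1$ satisfy it, but have $\zeta_k\gg1$.

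The last two conditions in Eq.~(\ref{old}) are not necessary either. A uniform blueshift only rotates the phase, to which the reservoir is insensitive. Accordingly, $g_C\rho_0\tau$ can be arbitrarily large, as long as the momentum is low enough to satisfy Eq.~(\ref{main}). The parameter $\alpha\gamma_C\tau$ can be arbitrarily large close to threshold, where $\Gamma\ll\gamma_C$.

\subsection{Validity at all momenta}

For a parabolic band with $\kappa_k=0$, we have $\zeta_k\ge1$ at large $k$, however fast the reservoir is. Momentum-dependent losses remove this restriction. Let $\kappa_k=r|\epsilon_k|$ with $r>0$, and define
\begin{equation}\label{zstar}
\zeta_*^2=\tau^2(1+\alpha^2)\Big[\Big(2+\frac1{r^2}\Big)\Gamma^2+\frac{\Gamma|\mu|}{2r}\Big].
\end{equation}
We have $\beta^2\Omega^2\le\Gamma^2(2+E^2/\tilde\Gamma^2)$, while $\tilde\Gamma^2$ is at least $r^2\epsilon^2$ and at least $4r\Gamma|\epsilon|$. This gives $\zeta_k\le\zeta_*$. At $|\epsilon|=\Gamma/r$ we have $\beta=1/2$ and $\Omega^2=(7+r^{-2})\Gamma^2+2\Gamma|\mu|/r$. Therefore, in an infinite continuous system,
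\begin{equation}
\tfrac12\min(1,\zeta_*)\le\sup_k\zeta_k\le\zeta_* .
\end{equation}
The CGLE describes all modes at once if and only if $\zeta_*\ll1$. This condition involves only the material parameters and the pumping rate.

\section{Fluctuations and spatial correlations}\label{sec:fluct}

\subsection{Adiabatic results}

We now set $\kappa_k=0$ and ask how individual observables change when condition~(\ref{main}) fails. In the CGLE, the occupation of a mode with $k\ne0$ is~\cite{CC}
\begin{equation}\label{nadk}
n_k^{\rm ad}=\frac{D}{\Gamma E_k^2}\big[\Gamma^2+(\epsilon_k+\mu)^2\big].
\end{equation}
In one dimension and for $\mu\neq0$, the linearized density-phase theory gives $g^{(1)}(x)\sim e^{-|x|/l_1}$, with~\cite{CC,BM}
\begin{equation}\label{l1}
l_1=\frac{2\hbar\rho_0\mu\Gamma}{m^*D(\mu^2+\Gamma^2)} .
\end{equation}
Reference~\cite{BM} compared these expressions with simulations of the ODGPE. Their counterparts for arbitrary $\tau$ can be found in closed form.

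\subsection{Arbitrary reservoir relaxation time}

Let $y=\alpha\epsilon\tau$, $p=\epsilon+2\mu$ and $s=p+2\alpha\Gamma$. The characteristic polynomial of Eqs.~(\ref{lin}) is
\begin{equation}
\tau\lambda^3+\lambda^2+[2\Gamma(1+y)+\tau E^2]\lambda+E^2 .
\end{equation}
By the Routh-Hurwitz criterion, the mode is stable if and only if $1+y>0$. The stationary second moments then satisfy
\begin{align}
&\langle aw\rangle=\langle w^2\rangle,\nonumber\\
&\langle ab\rangle-\langle bw\rangle=\tau\big(s\langle aw\rangle-2\alpha\Gamma\langle w^2\rangle\big),\nonumber\\
&s\langle ab\rangle-2\alpha\Gamma\langle bw\rangle=D/2,\nonumber\\
&2\Gamma\langle aw\rangle-\epsilon\langle ab\rangle=D/2,\\
&\langle a^2\rangle-\langle aw\rangle=\tau\big(2\Gamma\langle w^2\rangle-\epsilon\langle bw\rangle\big),\nonumber\\
&\epsilon\langle b^2\rangle=2\Gamma\langle bw\rangle+s\langle a^2\rangle-2\alpha\Gamma\langle aw\rangle.\nonumber
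\end{align}
The first two equations give $\langle bw\rangle=\langle ab\rangle-\tau p\langle w^2\rangle$. The third gives $\langle ab\rangle=D/2p-2\alpha\Gamma\tau\langle w^2\rangle$. The fourth gives $\langle w^2\rangle=A/(1+y)$, where $A=D(\epsilon+\mu)/2\Gamma p$. From the last two we obtain
\begin{align}
\langle a^2\rangle&=A\,\frac{1+\tau^2E^2}{1+y}+\frac{D\tau}2,\label{aa}\\
\langle b^2\rangle&=\frac{\Gamma D}{E^2}+\Big(\frac p\epsilon+\tau^2s^2\Big)\frac A{1+y}-\frac{D\tau s}{2p}.\label{bb}
\end{align}
Their sum is the momentum distribution,
\begin{align}
n_k={}&\frac D{\Gamma E^2}\Big\{\Gamma^2(1-y)\nonumber\\
&+\frac{\epsilon+\mu}{1+y}\Big[\epsilon+\mu+\frac{\tau^2\epsilon}2(E^2+s^2)\Big]\Big\},\label{nk}
\end{align}
which reduces to Eq.~(\ref{nadk}) at $\tau=0$.

The density fluctuations are proportional to $\langle a^2\rangle$. For $\mu\ne0$ and $k\to0$, they exceed the CGLE prediction by the factor $1+2\Gamma\tau$. This is the factor of three mentioned above. For the parameters of Fig.~1 of Ref.~\cite{BM}, classified there as adiabatic, $\Gamma\tau=3/32$ and the excess is about $19\%$.

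The momentum distribution does not tend to the constant $D/\Gamma$ at large $k$. For $\alpha>0$ and positive mass, the linear theory gives $n_k\simeq D\tau\epsilon_k/\alpha\Gamma$. The reservoir cannot follow the fast beating between these modes and the condensate, so it damps them only weakly.

The phase fluctuations at small $k$ behave differently. For $\mu\ne0$, Eq.~(\ref{bb}) gives
\begin{equation}
\langle b^2\rangle=\frac{D(\mu^2+\Gamma^2)}{2\Gamma\mu\,\epsilon_k}+O(1),
\end{equation}
and the singular term does not contain $\tau$. Since the phase is $b/\sqrt{\rho_0}$, this term alone fixes the decay rate of $g^{(1)}$. Equation~(\ref{l1}) thus holds in the linearized theory for every $\tau$ for which the condensate is stable, in agreement with the phase equation obtained by slaving both densities to the phase~\cite{Fontaine}. This accounts for Fig.~2 of Ref.~\cite{BM}, where $\zeta_k>4$ for all $k$ and yet $g^{(1)}$ was found to be close to the adiabatic prediction. Agreement of coherence lengths is therefore no evidence of adiabaticity.

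\section{Large fluctuations}\label{sec:large}

\subsection{Lattice equations}

We return to the nonlinear equations on a lattice of $N$ sites, with arbitrary $V_x$ and $P_x$. No stability condition is assumed. We measure $|\psi|^2$ in units of $\gamma_R/R$ and write $u_x=|\psi_x|^2$, $q_x=1/(1+u_x)$, $G_x=Rn_{R,x}$ and $G_x^0=RP_x/\gamma_R$. Then
\begin{align}
d\psi_x={}&-i\big[(H\psi)_x+gu_x\psi_x\big]dt\nonumber\\
&+\tfrac12\big[(1-i\alpha)G_x-\gamma_C\big]\psi_xdt+\sqrt{\eta_x}\,dZ_x,\label{lat}\\
\dot G_x={}&-\gamma_R\,\delta_x/q_x,\qquad \delta_x=G_x-G_x^0q_x .\label{lag}
\end{align}
Here $g=g_C\gamma_R/R$ and $\eta_x=DR/[\gamma_R(\Delta x)^d]$. The real and imaginary parts of the $Z_x$ are independent standard Brownian motions. The variable $\delta_x$ is the lag of the reservoir, and the reduced equation is Eq.~(\ref{lat}) with $\delta_x=0$.

By the limit of a fast reservoir we mean that $\gamma_R$, $R$ and $g_R$ grow in proportion. This changes only the prefactor in Eq.~(\ref{lag}) and leaves the reduced equation fixed. It is the scaling used in Ref.~\cite{Antonelli}.

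Let $G_*=\max_xG_x^0$. We take initial data with $0\le G_x\le G_*$. This interval is preserved by Eq.~(\ref{lag}), so $|\delta_x|\le G_*$, and $\eta_x$ lies between two positive constants, the larger of which we call $\eta_*$. It\^o's formula gives, at each site,
\begin{equation}\label{du}
du=[j+(G-\gamma_C)u+2\eta]\,dt+2\sqrt{\eta u}\,dB,
\end{equation}
where $B$ is a real Brownian motion and $j_x=2\,{\rm Im}[\psi_x^*(H\psi)_x]$. Neither $g$, $\alpha$ nor $V$ appears here. Moreover $\sum_xj_x\le0$, because $\kappa_k\ge0$.

Consider the total particle number $\mathcal M=\sum_x(u_x+G_x/\gamma_R)$, as in Ref.~\cite{Antonelli}. The terms $G_xu_x$ cancel in its drift, which is at most
\begin{equation}\label{drift}
-\gamma_C\mathcal M+N(G_*+2\eta_*+\gamma_CG_*/\gamma_R).
\end{equation}
Its quadratic variation grows at a rate of at most $4\eta_*\mathcal M$. Hence solutions exist for all times, and $N^{-1}\sum_x\langle u_x(t)\rangle\le U$, with
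\begin{equation}\label{U}
U=\max\Big(\frac{\|\psi(0)\|^2}N,\frac{G_*+2\eta_*}{\gamma_C}\Big)+\frac{G_*}{\gamma_R}.
\end{equation}
It\^o's formula for the powers of $\mathcal M$ gives, for each integer $m\ge1$,
\begin{equation}\label{mom}
\langle\|\psi(t)\|^{2m}\rangle\le C_m(1+\|\psi(0)\|^2)^m,
\end{equation}
uniformly in $t\geq0$ and $\gamma_R\ge\gamma_C$. In the reduced equation $G_xu_x\le G_*$, so a drift bound of the form~(\ref{drift}) holds for $\|\psi\|^2$ itself.

\subsection{Error per site and unit time}\label{sec:entropy}

In this subsection $\eta$ is constant. Let $\mathcal P$ and $\mathcal Q$ be the probability distributions of the whole history of $\psi$ on $[0,T]$ in the ODGPE and in the reduced equation, with the same $\psi(0)$. We compare them through the relative entropy per site and unit time,
\begin{equation}
h=\frac1{NT}\int\ln\frac{d\mathcal P}{d\mathcal Q}\,d\mathcal P .
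\end{equation}
This measure of error is familiar from the theory of coarse-graining~\cite{KP,HNS}.

An overline will denote the average over sites, over $[0,T]$ and over the noise, in the ODGPE. We introduce the local rates $\Gamma_x=G_x^0u_xq_x^2/2$ and times $\tau_x=q_x/\gamma_R$, which equal $\Gamma$ and $\tau$ in the uniform steady state. Let $J=\|H-V\|$ be the operator norm, and put
\begin{align}
\Phi&=J\sqrt U+\gamma_C+G_*+2\eta,\\
\Lambda&=G_*^2\Big(\frac{\eta+1/T}{\gamma_R}+\frac{\Phi^2}{\gamma_R^2}\Big).
\end{align}
{\it For all parameters and all $T>0$,}
\begin{equation}\label{hup}
h\le\frac{1+\alpha^2}{8\eta}\,\Lambda,
\end{equation}
{\it and}
\begin{align}
&\Big|\frac h{1+\alpha^2}-\overline{\Gamma_x^2\tau_x}\Big|\nonumber\\
&\qquad\le\frac{G_*}{16\eta\gamma_R}\Big[(3\Phi+2\eta)\sqrt\Lambda+\frac{G_*}T\Big].\label{hsharp}
\end{align}
At a given initial mean density, the right-hand sides do not depend on $N$, $g_C$ or $V$. For long times we obtain
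\begin{equation}\label{hlead}
h=(1+\alpha^2)\,\overline{\Gamma_x^2\tau_x}+O(\gamma_R^{-3/2}).
\end{equation}

To prove this, note that $G_x$ is a functional of the past of $\psi_x$. The two models are thus nonexplosive processes for $\psi$ with the same additive noise, whose drifts differ by $(1-i\alpha)\delta_x\psi_x/2$. By Girsanov's theorem~\cite{LS}, their relative entropy is the mean time integral of the squared drift difference, divided by $2\eta$. This gives the identity
\begin{equation}\label{gir}
h=\frac{1+\alpha^2}{8\eta}\,\overline{u\,\delta^2}.
\end{equation}
We must therefore estimate the lag. Since $uq=1-q$, Eqs.~(\ref{lag}) and~(\ref{du}) give
\begin{align}
d(uq)&=q^2F\,dt+2q^2\sqrt{\eta u}\,dB,\label{dq}\\
d\delta&=-\gamma_R(\delta/q)\,dt+G^0d(uq),\label{ddelta}
\end{align}
where $F=j+(G-\gamma_C)u+2\eta(1-2uq)$. From $4uq^2\le1$ we get $\sum_xq_x^5j_x^2\le J^2\|\psi\|^2$. Also $uq^{5/2}\le1$ and $|1-2uq|\le1$. Equation~(\ref{U}) and the triangle inequality then give $\overline{q^5F^2}\le\Phi^2$. With $X=\overline{\delta^2/q}$, the Cauchy-Schwarz inequality yields
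\begin{equation}\label{cs}
\overline{q^2|\delta F|}\le\Phi\sqrt X .
\end{equation}

Next, at each site,
\begin{equation}
\frac12\frac{d\langle\delta^2\rangle}{dt}=\big\langle-\gamma_R\delta^2/q+G^0q^2\delta F+2\eta(G^0)^2uq^4\big\rangle .
\end{equation}
We average over sites and time, and use $|\delta|\le G_*$ and $uq^4\le1/4$. The result is
\begin{equation}
\gamma_RX\le G_*\Phi\sqrt X+\tfrac12G_*^2(\eta+1/T).
\end{equation}
Since $2G_*\Phi\sqrt X\le\gamma_RX+G_*^2\Phi^2/\gamma_R$, we conclude that $X\le\Lambda$. As $u\le1/q$, Eq.~(\ref{hup}) follows from Eq.~(\ref{gir}).

For the leading term we apply It\^o's formula to $uq\delta^2$:
\begin{align}
\frac{d\langle uq\delta^2\rangle}{dt}={}&\big\langle-2\gamma_Ru\delta^2+4\eta(G^0)^2u^2q^5\big\rangle\nonumber\\
&+\big\langle2G^0uq^3\delta F+q^2\delta^2F+8\eta G^0uq^4\delta\big\rangle .
\end{align}
After averaging, the left-hand side is at most $G_*^2/T$ in modulus. By Eq.~(\ref{cs}) and $\overline{|\delta|}\le\sqrt X$, the second line is at most $G_*(3\Phi+2\eta)\sqrt\Lambda$ in modulus. Dividing by $16\eta\gamma_R$ and using Eq.~(\ref{gir}), we arrive at Eq.~(\ref{hsharp}).

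These bounds control every statistical property of the field. By Pinsker's inequality, the probabilities that the two models assign to any event differ by at most $\sqrt{NTh/2}$. For large systems and long times, the entropy inequality~\cite{KL} is more useful. It states that an event $\mathcal A$ with $\mathcal Q(\mathcal A)\le e^{-NTI}$ has
\begin{equation}
\mathcal P(\mathcal A)\le\frac hI+\frac{\ln2}{NTI}.
\end{equation}
Thus any behavior that the reduced equation suppresses at a rate $I$ per site and unit time is also improbable in the ODGPE once $h\ll I$, however large $N$ and $T$ are.

\subsection{Long times and steady states}

We now allow both forms of the noise. Let $O(\psi)$ be a smooth observable which, like each of its derivatives, grows at most polynomially. Examples are $n_k$ and all equal-time field correlators. Denote averages in the reduced equation, with the same $\psi(0)$, by $\langle\cdot\rangle_{\rm ad}$. {\it There are constants $C$ and $m$ such that, for all $\gamma_R\ge\gamma_C$ and all $t\ge0$,}
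\begin{equation}\label{weak}
\big|\langle O(t)\rangle-\langle O(t)\rangle_{\rm ad}\big|\le\frac C{\gamma_R}\,(1+\|\psi(0)\|^2)^m .
\end{equation}
The constants depend on $O$ and on the reduced equation, including its lattice. The reservoir need not start at its adiabatic value. Averaging estimates that are uniform in time are known for several classes of slow-fast diffusions~\cite{Crisan,Xie}. We follow their strategy of using the backward equation, which becomes short here because the generator is affine in $G$.

The reduced equation has smooth coefficients and nondegenerate noise. By the remark after Eq.~(\ref{mom}), its generator satisfies $\mathcal L_{\rm ad}\mathcal V\le-c_1\mathcal V+c_2$ for $\mathcal V=(1+\|\psi\|^2)^m$, with any $m\ge1$ and some $c_1,c_2>0$. Under these hypotheses the Harris theorem~\cite{MT} gives a unique steady state, and averages of observables bounded by $\mathcal V$ approach it with an error of at most $C\mathcal V(\psi(0))e^{-c_0t}$, where $c_0>0$. Let $v(t,\psi)$ be the average of $O(t)$ for the initial value $\psi$, minus its stationary value. It solves $\partial_tv=\mathcal L_{\rm ad}v$ and is bounded by $e^{-c_0t}$ times a polynomial in $\|\psi\|$.

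The same is true of every derivative of $v$. To see this, rescale to unit size a parabolic cylinder of radius $\ell=(1+\|\psi\|)^{-3}$ and duration $\ell^2$ around $(t,\psi)$. The drift grows at most cubically, so the rescaled equation is uniformly parabolic, with coefficients that are bounded together with their derivatives. The local Schauder estimates~\cite{LSU} bound each derivative of the solution by its supremum on the cylinder, plus finitely many derivatives of $O$ if the cylinder reaches $t=0$. Undoing the rescaling costs only powers of $1/\ell$.

At fixed $G$, the generator of Eq.~(\ref{lat}) is $\mathcal L_G=\mathcal L_{\rm ad}+\sum_x\delta_x\mathcal K_x$. The $\mathcal K_x$ are differential operators of at most second order, with polynomial coefficients independent of $\gamma_R$ and $G$. It\^o's formula for $v(T-t,\psi(t))$, together with Eq.~(\ref{lag}), gives
\begin{align}
\langle O(T)\rangle-\langle O(T)\rangle_{\rm ad}&=\sum_x\int_0^T\langle\delta_x\mathcal K_xv\rangle\,dt\nonumber\\
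&=-\frac1{\gamma_R}\sum_x\int_0^T\langle\dot G_xY_x\rangle\,dt,
\end{align}
where $Y_x(t,\psi)=q_x\mathcal K_xv(T-t,\psi)$. The reservoir equation has no noise term, so we can integrate by parts:
\begin{align}
\int_0^T\langle\dot G_xY_x\rangle\,dt={}&\langle G_xY_x\rangle\Big|_0^T\nonumber\\
&-\int_0^T\langle G_x(\partial_t+\mathcal L_G)Y_x\rangle\,dt .
\end{align}
Both $Y_x$ and $(\partial_t+\mathcal L_G)Y_x$ are bounded by $e^{-c_0(T-t)}$ times a polynomial in $\|\psi\|$, uniformly in $\gamma_R$. Equation~(\ref{mom}) and $G_x\le G_*$ now bound the right-hand side independently of $T$ and $\gamma_R$. This proves Eq.~(\ref{weak}).

The drift bound~(\ref{drift}) also bounds the moments of any steady state of the ODGPE, uniformly in $\gamma_R\geq\gamma_C$. Averaging Eq.~(\ref{weak}) over such a state and letting $t\to\infty$, we find that its correlators differ from those of the reduced equation by $O(1/\gamma_R)$. This holds at and below threshold, and on both sides of the modulational instability.

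Finally, take $O=\sum_x(G_x^0)^2u_x^2q_x^5$ and a nonzero pump. Equation~(\ref{weak}) shows that $\gamma_R\overline{\Gamma_x^2\tau_x}$ has a positive limit for long times and $\gamma_R\to\infty$. By Eq.~(\ref{hlead}), the order $1/\gamma_R$ in Eq.~(\ref{hup}) cannot be improved.

\section{Conclusions}\label{sec:concl}

We have shown that, within Bogoliubov theory for a uniform condensate at rest, the accuracy of the adiabatic approximation is governed by the single parameter $\zeta_k$. The error of the fluctuation spectra is small if and only if $\zeta_k$ is small, and it is then proportional to $\zeta_k$ within universal constants. The relevant rates are those at which the density changes, multiplied by $\sqrt{1+\alpha^2}$. When the criterion fails, the density fluctuations and the momentum distribution are given by Eqs.~(\ref{aa}) and~(\ref{nk}), while the coherence length keeps its adiabatic value.

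Beyond the linear regime, we proved that the reservoir can be eliminated however large the fluctuations are, with an error of first order in its relaxation time. This applies to the reduced equation with the full saturable nonlinearity. The further step to the cubic CGLE still requires small density fluctuations.

The nonlinear results concern a lattice. The entropy bound is independent of the system size, but assumes noise of constant strength and grows with the bandwidth $J$. The bound on observables covers the truncated Wigner noise, but its constant depends on the lattice. A necessary and sufficient criterion for inhomogeneous states remains to be found.

\end{document}
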